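\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\operatorname{err}}

\title{Optimal Convergence Rates of Partially Asynchronous First-Order Methods for Smooth Convex Optimization Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we ask whether Nesterov's acceleration survives in the partially asynchronous model of Bertsekas and Tsitsiklis, where $N$ processors without a common clock each update one coordinate from stale partial derivatives. We prove a lower bound for every deterministic method of this kind, whatever its memory or momentum. For a fixed clock drift and delays at most $\tau$, accuracy $\eps$ requires $\tau\sqrt N/\eps$ steps, up to logarithmic factors, whenever $\tau^{1/3}N^{-1/6}\le\eps\le c/\ln^2N$. The classical asynchronous gradient projection method attains this bound, so it is optimal and cannot be accelerated in this range. We also show that the best rate valid for all $N$ is of order $1/\ln^2T$ after $T$ steps, and we treat strongly convex problems.
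\end{abstract}

\section{Introduction}

\subsection{Problem statement}
We write $\|\cdot\|$ for the Euclidean norm and $u_+=\max\{u,0\}$. The letters $c$ and $C$ denote positive absolute constants, which may differ between statements. Let $\mathcal F_L$ be the class of convex functions on $\R^N$ with $L$-Lipschitz gradient. For $f\in\mathcal F_L$, consider the problem
\begin{equation}\label{eq:prob}
f^*=\min_{x\in X}f(x),\qquad X=[-1,1]^N.
\end{equation}

The problem is solved by $N$ processors in steps $t=0,1,2,\dots$, and processor $i$ publishes the coordinate $x_i(t)$. At each step a processor is either active or idle. If processor $i$ is active at step $t$, it receives the number
\begin{equation}\label{eq:view}
\partial_if(x^i(t)),\qquad x^i(t)=\big(x_1(t-d_{i1}(t)),\dots,x_N(t-d_{iN}(t))\big).
\end{equation}
Fix integers $K\ge2$ and $\tau\ge1$. A \emph{schedule} is a choice of the active steps and of the delays $d_{ij}(t)$ such that:
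\begin{itemize}
\item[(S1)] each processor is idle at most once in any $K$ consecutive steps;
\item[(S2)] $0\le d_{ij}(t)\le\min\{\tau,t\}$ and $d_{ii}(t)=0$.
\end{itemize}
Thus $1/K$ bounds the drift of the local clocks. Every such schedule is partially asynchronous in the sense of \cite[Chapter 7]{BT}, with asynchronism measure $\tau+1$.

Let $k_i(t)$ be the number of active steps of processor $i$ before time $t$. A \emph{method} is a family of maps $A_1,\dots,A_N$ from finite real sequences to $[-1,1]$, and it generates
\begin{equation}\label{eq:method}
x_i(t)=A_i\big(\text{the $k_i(t)$ numbers received by processor $i$ before time $t$}\big).
\end{equation}
The maps are arbitrary and may depend on $N,K,\tau,L$ and on the horizon. A processor knows its own counter $k_i(t)$, but not the time $t$. This definition covers coordinatewise gradient, heavy ball and Nesterov updates with any step sizes, damping coefficients, restarts or averaging. For a momentum method, $x_i$ is the coordinate of the point where the derivative is taken, and the other variables are private.

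The processors influence each other only through \eqref{eq:view}, as in uncoupled learning in games \cite{HM}. Some restriction of this type is inherent in the question, since processors that exchange counters and wait for each other can simulate a synchronous algorithm \cite{Aw}.

The squared radius of $X$ is $N$, so we measure the error after $T$ steps by
\begin{equation}\label{eq:err}
\err(N,T)=\inf_{\text{methods}}\ \sup_{f\in\mathcal F_L}\ \sup_{\text{schedules}}\ \frac{f(x(T))-f^*}{LN}.
\end{equation}
Synchronous processors achieve an error $\mathcal O(1/T^2)$ for every $N$. Our aim is to find what remains of this rate under (S1) and (S2).

\subsection{Historical presentation}
Asynchronous iterations go back to Chazan and Miranker \cite{CM}. Tsitsiklis et al.\ \cite{TBA} and Bertsekas and Tsitsiklis \cite{BT} proved that under partial asynchronism the gradient method converges for a small enough step size, without diagonal dominance of the Hessian. For \eqref{eq:prob}, the update at an active step is
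\begin{equation}\label{eq:GP}
x_i(t+1)=\operatorname{proj}_{[-1,1]}\big(x_i(t)-\eta\,\partial_if(x^i(t))\big).
\end{equation}
Tseng \cite{Ts91} obtained a linear rate under an error bound. Zhou et al.\ \cite{Zhou} treated composite problems and proved convergence for $\eta<1/(L(1+2\tau\sqrt N))$. A step size of this order leads to the complexity $\tau\sqrt N/\eps$, whereas Nesterov's synchronous method \cite{Ne83} needs only $\mathcal O(1/\sqrt\eps)$ steps.

Acceleration has been combined with asynchrony under additional assumptions. Fang et al.\ \cite{FHL} and Hannah et al.\ \cite{HFY} accelerated randomized coordinate descent on shared vectors; in \cite{HFY} the blocks are drawn independently of the delays. Nguyen-Trung and Tran-Dinh \cite{NT} developed an accelerated fixed-point framework with stale oracles. G\"urb\"uzbalaban et al.\ \cite{GRAB} showed that Nesterov's method itself loses acceleration under a fixed delay, and they proposed a delay-resistant momentum scheme. For deterministic updates on local clocks, Hustig-Schultz et al.\ \cite{HS} and Pond et al.\ \cite{Pond} analyzed the heavy ball and Nesterov methods under total asynchronism, assuming a diagonally dominant Hessian.

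The known lower bounds for delayed oracles \cite{ASS,HFY,WWS} are of accelerated order and do not contain a penalty like $\sqrt N$ for inconsistent reads. Cheung et al.\ \cite{CCT} did exploit inconsistent reads, to bound the parallelism of one algorithm, namely stochastic coordinate descent. To our knowledge, two questions about the original model have remained open. Can some method achieve an accelerated rate on all smooth convex functions? Can the factor $\sqrt N$ be removed? We answer both in the negative for the methods \eqref{eq:method}.

Our proof borrows three ideas. The use of inconsistent reads to manufacture errors in the derivatives appears in \cite{CCT}. Running one local computation on clocks of different speeds is standard in lower bounds for clock synchronization \cite{FL}. Our objective contains Nesterov's chain function \cite{Ne04}, with flat pieces and hidden directions as in \cite{CDHS,WS}.

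\subsection{Organization}
Section 2 proves the lower bound for an arbitrary method. Section 3 analyzes two particular methods and shows that the bound is attained, both for unrestricted $N$ and for fixed $N$. Section 4 deals with strongly convex functions. Three elementary lemmas are placed in the appendix.

\section{A lower bound for a general method}

The mechanism is as follows. While many processors are moving, the delays can produce many well separated vectors $x^i(t)$. A small perturbation of $f$ near these vectors erases the useful part of the derivatives. Derivatives are therefore informative only when the system is almost at rest. Because the clocks drift, rest at time $t$ requires a pause of about $t/K$ local updates, and only logarithmically many such pauses fit into the horizon.

Fix a method and a horizon $T\ge1$, and put
\begin{equation}\label{eq:nu}
\nu=K\ln\Big(1+\frac{T}{K\tau}\Big),\qquad n=\lceil5\nu\rceil+3,\qquad \Lambda=\lceil\log_2(NT)\rceil+4.
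\end{equation}
Until Theorem \ref{th:lower} we assume that $T$ is a power of two and that $0<\eps\le1/(1536n^2)$. We set
\begin{equation}\label{eq:par}
\begin{gathered}
\theta=\frac1{4n},\qquad \lambda=192\eps n^2,\qquad m=\Big\lceil\frac{4\Lambda}{\eps^2}\Big\rceil,\qquad h=\Big\lceil\frac\tau2\Big\rceil,\\
r=9\lambda\theta,\qquad D=12r=5184\eps n,\qquad \gamma=\min\Big\{1,\frac{\tau^2}{(32D\eps n)^2T}\Big\}.
\end{gathered}
\end{equation}
Then $\lambda\le1/8$, $\eps\le\theta/4$, $\lambda\theta^2=12\eps$ and $32D\eps n\le1$.

Divide the processors into $\lfloor N/(nm)\rfloor$ \emph{teams} of size $nm$, and call the remaining processors \emph{spare}. Divide each team into $n$ \emph{groups} of size $m$. For a vector $z\in\R^{nm}$ indexed by a team, $z_{[j]}\in\R^m$ denotes its part in group $j$.

Consider one team. Let $z^0(k)$ be its vector after $k$ updates when every member always receives its own current coordinate, as it would for the objective $\frac12\|z\|^2$. Since $2(T+1)e^{-2\Lambda}<1$, Lemma \ref{le:A1} gives $s\in\{-1,1\}^{nm}$ such that the linear forms $y_j(z)=\langle s_{[j]},z_{[j]}\rangle/m$ satisfy
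\begin{equation}\label{eq:signs}
|y_j(z^0(k))|\le\eps,\qquad 1\le j\le n,\quad 0\le k\le T.
\end{equation}
Put $y_0\equiv1$. Let $\Pi$ be the orthogonal projector onto $\{y_1=\dots=y_n=0\}$. Its diagonal entries equal $1-1/m\ge1/2$. Define the nonnegative convex functions
\[
H(u)=\tfrac12u^2-\tfrac12(|u|-\eps)_+^2,\qquad \phi(u)=\int_0^u\min\{(v-\theta)_+,\theta\}\,dv,
\]
and
\begin{equation}\label{eq:QF}
Q(z)=\tfrac12\|\Pi z\|^2+m\sum_{j=1}^nH(y_j),\qquad F(z)=Q(z)+\lambda m\sum_{j=1}^n\phi(y_{j-1}-y_j).
\end{equation}
Their gradients on group $j$ are
\begin{equation}\label{eq:grad}
\begin{aligned}
\nabla_{[j]}Q(z)&=z_{[j]}-\operatorname{sgn}(y_j)(|y_j|-\eps)_+\,s_{[j]},\\
\nabla_{[j]}F(z)&=\nabla_{[j]}Q(z)+\lambda\big(\phi'(y_j-y_{j+1})-\phi'(y_{j-1}-y_j)\big)s_{[j]},
\end{aligned}
\end{equation}
where the term containing $y_{j+1}$ is omitted for $j=n$. The gradient of $Q$ is $1$-Lipschitz, and that of $F-Q$ is $4\lambda$-Lipschitz. Moreover,
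\begin{equation}\label{eq:Ffacts}
|\partial_iF-\partial_iQ|\le\lambda\theta,\qquad \Pi s=0,\qquad F(s)=nmH(1)\le\eps nm.
\end{equation}

We next describe the clocks. For an integer \emph{lag} $\sigma\ge0$, let
\[
k^\sigma(t)=t-\min\{\sigma,\lfloor t/K\rfloor\}.
\]
This is the counter of a processor that is idle exactly at the steps $K-1,2K-1,\dots,\sigma K-1$, so (S1) holds. Let $\ell(t)=t-(\lfloor t/K\rfloor-1)_+$, so that $\ell(t+1)-\ell(t)\in\{0,1\}$, and define
\[
Z(t)=\{\ell(t),\dots,t\},\qquad \hat Z(t)=\{(\ell(t)-h)_+,\dots,t\}.
\]
Write $\mathcal T=\{0,\dots,T-1\}$.

\begin{lemma}\label{le:clock}
The following statements hold.
\begin{itemize}
\item[(a)] $k^\sigma(t)\in\hat Z(t)$ for all $\sigma$ and $t$.
\item[(b)] Let $k\in Z(t)$ and $\sigma=t-k$. Then $k^\sigma(t)=k$, and for each $1\le u\le h$ there is $t'\in[(t-\tau)_+,t]$ with $k^\sigma(t')=(k-u)_+$.
\item[(c)] Every union of sets $\hat Z(t)$ with $t\in\mathcal T$ is the union of at most $n-1$ of them.
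\end{itemize}
\end{lemma}

\begin{proof}
(a): We have $t\ge k^\sigma(t)\ge t-\lfloor t/K\rfloor\ge(\ell(t)-1)_+$.

(b): Since $\sigma\le(\lfloor t/K\rfloor-1)_+$, we have $k^\sigma(t)=k$, and no step from $t-1$ on is idle. Two idle steps are never consecutive. Hence, if $t\ge\tau$, at least $h$ of the steps $t-\tau,\dots,t-1$ are active, and the claim follows. If $t<\tau$, the counter takes all the values $0,\dots,k$ on $[0,t]$.

(c): Choose a minimal subfamily with the same union, indexed by $t_1<\dots<t_p$. Both endpoints of $\hat Z(t)$ are nondecreasing in $t$, so minimality implies that $\hat Z(t_i)$ and $\hat Z(t_{i+2})$ are disjoint. Thus $\ell(t_{i+2})-h\ge t_i+1$, which gives
\[
t_{i+2}-t_i\ge h+\max\{1,\lfloor t_{i+2}/K\rfloor\}\ge\frac{K\tau+t_i}{2K}.
\]
It follows that $(1+\frac1{2K})^{\lceil p/2\rceil-1}\le1+T/(K\tau)$. Since $\ln(1+\frac1{2K})\ge\frac2{5K}$, we obtain $p\le2+5\nu\le n-1$.
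\end{proof}

Let $J\subset\mathcal T$ be a set of steps at which we intend to erase information, and put
\[
O(J)=\bigcup_{t\in\mathcal T\setminus J}\hat Z(t).
\]
The \emph{$J$-run} of a team is the sequence $z(0),\dots,z(T)$ produced by the maps $A_i$ of its members when, at counter value $k$, they receive the coordinates of
\begin{equation}\label{eq:run}
\nabla F(z(k))\quad\text{if }k\in O(J),\qquad\qquad \nabla Q(z(k))\quad\text{if }k\notin O(J).
\end{equation}
The run is indexed by the counter and does not involve any schedule. We measure its recent movement by
\[
\omega(k)=\max_{1\le u\le h}\|z(k)-z((k-u)_+)\|.
\]

Consider the dyadic subintervals $I$ of $\mathcal T$. They form at most $\Lambda$ levels. Let
\[
Z(I)=\bigcap_{t\in I}Z(t)=\{k:\ \ell(\max I)\le k\le\min I\}.
\]
Put $Y(I)=Z(I)\setminus Z(I^+)$, where $I^+$ is the dyadic parent of $I$, and put $Y(\mathcal T)=Z(\mathcal T)\subset\{0\}$. The parent extends $I$ on one side by $|I|$ points. Hence $Y(I)$ is an interval, possibly empty, and
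\begin{equation}\label{eq:whitney}
|Y(I)|\le|I|,\qquad Z(t)=\bigsqcup_{I\ni t}Y(I)\quad(t\in\mathcal T).
\end{equation}
We call a team \emph{loud on $I$ under $J$} if its $J$-run satisfies
\[
\sum_{k\in Y(I)}\min\{1,\omega(k)^2/D^2\}\ge\gamma.
\]
We call it \emph{quiet under $J$} if it is not loud under $J$ on any dyadic interval $I\not\subset J$. The next two lemmas show that quiet teams fail to minimize $F$, and that loud teams can be put to work against the others.

\begin{lemma}\label{le:quiet}
If a team is quiet under $J$, then its $J$-run satisfies $F(z(k))\ge6\eps nm$ for $0\le k\le T$.
\end{lemma}

\begin{proof}
Let $t\in\mathcal T\setminus J$. No dyadic interval containing $t$ is a subset of $J$. By \eqref{eq:whitney} and $\gamma\le1$, we have $\omega(k)<D$ on $Z(t)$ and $\sum_{k\in Z(t)}\omega(k)^2\le\Lambda\gamma D^2$. By the Cauchy--Schwarz inequality, the sum of $\omega(k)$ over the elements of $Z(t)$ in some residue class modulo $h$ is at most $D\sqrt{\Lambda\gamma T}/h$.

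Mark these elements, together with $\ell(t)$ and $t$. Consecutive marked integers differ by at most $h$, and each $k\in\hat Z(t)$ is marked or lies at most $h$ below a marked integer. Using \eqref{eq:par}, we get
\[
\|z(k)-z(t)\|\le2D+\frac{D\sqrt{\Lambda\gamma T}}h\le\frac{\sqrt\Lambda}{8\eps n}\le\frac{\theta\sqrt m}4,\qquad k\in\hat Z(t).
\]
Consequently,
\begin{equation}\label{eq:rest}
|y_j(z(k))-y_j(z(k'))|\le\theta/2,\qquad k,k'\in\hat Z(t),\quad1\le j\le n.
\end{equation}

Call group $j$ \emph{dormant at $k$} if it has received $z_{[j]}(k')$ at every counter value $k'<k$. In this case $z_{[j]}(k)=z^0_{[j]}(k)$, so $|y_j(z(k))|\le\eps$ by \eqref{eq:signs}. Let $j(k)$ be the least $j\in\{1,\dots,n+1\}$ such that the groups $j,\dots,n$ are all dormant at $k$. Then $j(0)=1$ and $j(\cdot)$ is nondecreasing. If $k\notin O(J)$, then \eqref{eq:grad} gives $j(k+1)=j(k)$.

Now let $t\in\mathcal T\setminus J$ and $\hat Z(t)=\{a,\dots,t\}$. We claim that
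\begin{equation}\label{eq:onestep}
j(t+1)\le j(a)+1.
\end{equation}
We may assume that $j:=j(a)<n$. By \eqref{eq:rest}, $y_j(z(k))\le\eps+\theta/2\le\theta-\eps$ for $a\le k\le t$. Suppose that the groups $j+1,\dots,n$ are dormant at such a $k$. Then $y_{l-1}-y_l\le\theta$ at $z(k)$ for all $l>j$, and $\phi'$ vanishes at these differences. By \eqref{eq:grad}, the same groups are dormant at $k+1$. Induction on $k$ proves \eqref{eq:onestep}.

By Lemma \ref{le:clock}(c), $O(J)$ is covered by at most $n-1$ such intervals. Hence $j(T)\le n$, and so $|y_n(z(k))|\le\eps$ for all $k\le T$. Since $Q\ge0$ and $\phi$ is convex and nondecreasing,
\[
F(z(k))\ge\lambda mn\,\phi\Big(\frac{1-\eps}n\Big)\ge\lambda mn\,\phi(2\theta)=\tfrac12\lambda\theta^2mn=6\eps nm.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:recruit}
There is a set $J\subset\mathcal T$, and for each team there are a set $J'\subset J$ and a lag $\sigma$, with the following properties.
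\begin{itemize}
\item[(a)] All but at most $5\Lambda^3T/\gamma$ teams have $J'=J$ and are quiet under $J$.
\item[(b)] For each $t\in J$ there are $\Lambda$ disjoint families of teams, each of which satisfies
\begin{equation}\label{eq:family}
\sum\omega(t-\sigma)^2\ge D^2.
\end{equation}
The sum is over the teams of the family with $t-\sigma\in Z(t)$, and each term refers to the lag and the $J'$-run of that team.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q(I)=\lceil4\Lambda|I|/\gamma\rceil$. Start with $J=\emptyset$ and declare all teams free. Suppose that, for some dyadic $I\not\subset J$, at least $\Lambda q(I)$ free teams are loud on $I$ under the current set $J$. Recruit exactly $\Lambda q(I)$ of them for $I$, and let their $J'$ be the current $J$. These teams are no longer free. Then replace $J$ by $J\cup I$ and repeat. Each interval is used at most once, so the procedure stops. To the teams that remain free we assign $\sigma=0$ and the final set $J$.

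(a): An exceptional team was either recruited for an interval $I\subset J$, or is free and loud on an interval $I\not\subset J$. In both cases $I$ accounts for at most $\Lambda q(I)$ teams. Finally, $\sum_I\Lambda q(I)\le5\Lambda^3T/\gamma$.

(b): Split the teams recruited for $I$ into $\Lambda$ families of size $q(I)$. The set $S=\{t-k:t\in I,\ k\in Y(I)\}$ consists of at most $2|I|$ nonnegative integers. Choose the lags in one family independently and uniformly from $S$, and fix $t\in I$. For each team of the family, let $\xi=\min\{1,\omega(t-\sigma)^2/D^2\}$ if $t-\sigma\in Y(I)$, and let $\xi=0$ otherwise. Loudness gives $\mathbb E\xi\ge\gamma/(2|I|)$. Since $e^{-\xi}\le1-\xi/2$ on $[0,1]$,
\[
\mathbb P\Big(\sum\xi<1\Big)\le e\prod\mathbb Ee^{-\xi}\le\exp\Big(1-\frac{q(I)\gamma}{4|I|}\Big)\le e^{1-\Lambda}<\frac1T.
\]
Thus some choice of lags gives $\sum\xi\ge1$ for all $t\in I$. This implies \eqref{eq:family}, because $Y(I)\subset Z(t)$. Every $t\in J$ lies in an interval for which teams were recruited, so (b) follows.
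\end{proof}

It remains to realize these runs by a single convex function and a single schedule.

\begin{theorem}\label{th:lower}
There are absolute constants $c,C>0$ with the following property. Let $T\ge1$, let $n$ and $\Lambda$ be given by \eqref{eq:nu}, and suppose that
\begin{equation}\label{eq:cond}
0<\eps\le\frac c{n^2},\qquad N\ge Cn^5\Lambda^4\Big(\frac T{\eps^2}+\frac{\eps^2T^2}{\tau^2}\Big).
\end{equation}
Then for every method there exist $f\in\mathcal F_L$ and a schedule such that
\[
f(x(t))-f^*\ge\eps LN,\qquad 0\le t\le T.
\]
\end{theorem}

\begin{proof}
Rescaling the numbers passed to the maps $A_i$ reduces the claim to $L=2$. Rounding $T$ up to a power of two at most doubles $T$, $n$ and $\Lambda$. So, with $c=1/6144$, we may use the construction above. By \eqref{eq:par},
\[
nm\le5n\Lambda/\eps^2,\qquad 1/\gamma\le1+165888^2\eps^4n^4T/\tau^2.
\]
For large $C$, condition \eqref{eq:cond} therefore guarantees at least $20\Lambda^3T/\gamma$ teams. The teams then contain at least $2N/3$ processors. By Lemma \ref{le:recruit}(a), at least $N/2$ processors belong to teams that have $J'=J$ and are quiet under $J$.

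\emph{Step 1: the planned trajectory.}
Give every member of a team the counter $k^\sigma$ from Lemma \ref{le:recruit}. Define $x(t)$ on this team to be $z(k^\sigma(t))$, where $z$ is its $J'$-run. Spare processors are always active, and we plan for them to receive only zeros. From now on, $\Pi$ denotes the block diagonal projector on $\R^N$ formed by the projectors of the teams, with a zero block for the spare processors. Likewise, $s\in X$ collects the sign vectors and is zero on the spare coordinates.

Call a pair $(i,t)$ with $t\in\mathcal T$ \emph{masked} if $i$ belongs to a team, is active at step $t$, and $k^\sigma(t)\notin O(J')$. By Lemma \ref{le:clock}(a), every masked pair has $t\in J'\subset J$. For all other pairs we take $d_{ij}(t)=0$ for every $j$.

\emph{Step 2: the delays of the masked pairs.}
Let $(i,t)$ be masked. By Lemma \ref{le:recruit}(b), there are $\Lambda-1$ disjoint families that satisfy \eqref{eq:family} and do not contain the team of $i$. Consider a team occurring in one of these sums. By Lemma \ref{le:clock}(b), there is $t'\in[(t-\tau)_+,t]$ such that the restriction of $x(t')-x(t)$ to this team has norm $\omega(t-\sigma)$. Apply Lemma \ref{le:A2} to this restriction, and add the resulting vectors over the family. For the $a$-th family we obtain a vector $w_a$, supported on that family, with
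\[
\|\Pi w_a\|\ge D/\sqrt8>4r.
\]
For every $U\subset\{1,\dots,\Lambda-1\}$, the vector
\begin{equation}\label{eq:cand}
x(t)+\sum_{a\in U}w_a
\end{equation}
has the form $x^i(t)$ in \eqref{eq:view} for delays satisfying (S2). It agrees with $x(t)$ on the team of $i$. The vectors $\Pi w_a$ have disjoint supports, so the images under $\Pi$ of the $2^{\Lambda-1}\ge8NT$ candidates \eqref{eq:cand} are more than $4r$ apart.

We treat the masked pairs one at a time, keeping a list of points. The list initially consists of $0$ and the points $\Pi x(t)$, $t\in\mathcal T$. For the current pair we choose a candidate $v^{i,t}$ such that $\Pi v^{i,t}$ is at distance at least $2r$ from the list, and we add $\Pi v^{i,t}$ to the list. Such a candidate exists, because the list has at most $NT+T+1<8NT$ points and each of them excludes at most one candidate. This completes the schedule.

\emph{Step 3: the objective.}
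For a masked pair, let $b$ be the value of $\partial_iF-\partial_iQ$ at $z(k^\sigma(t))$ for the team of $i$. Put
\[
g=-b\,\Pi e_i/\Pi_{ii},
\]
where $e_i$ is the $i$-th unit vector. Then $\Pi g=g$ and $g_i=-b$. By \eqref{eq:Ffacts}, $6\|g\|\le6\sqrt2\lambda\theta<r$. Lemma \ref{le:A3} provides a nonnegative function with $\frac12$-Lipschitz gradient, supported in the open ball of radius $r$ about $\Pi v^{i,t}$, whose gradient at this point is $g$.

Let $\chi$ be the sum of these functions over all masked pairs. Their supports are disjoint, so $\nabla\chi$ is $\frac12$-Lipschitz. Also, $\chi$ vanishes near $0$ and near every $\Pi x(t)$ with $t\in\mathcal T$. Define
\[
f(x)=\chi(\Pi x)+\sum_{\text{teams}}F(x|_{\text{team}}).
\]
The function $\frac12\|\Pi x\|^2+\chi(\Pi x)$ is convex, and so are the remaining terms coming from \eqref{eq:QF}. Hence $f$ is convex. Its gradient is Lipschitz with constant $\frac12+1+4\lambda\le2$.

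\emph{Step 4: the method follows the plan.}
Suppose that all numbers received before step $t$ were the planned ones. Then the actual and planned trajectories agree up to time $t$. Let $i$ be a team member that is active at step $t$, and let $k=k^\sigma(t)$. If $(i,t)$ is not masked, it receives
\[
\partial_if(x(t))=\partial_iF(z(k)).
\]
If $(i,t)$ is masked, it receives
\[
\partial_if(v^{i,t})=\partial_iF(z(k))-b=\partial_iQ(z(k)).
\]
Both cases agree with \eqref{eq:run}. Spare processors receive zero, since $f$ does not depend on their coordinates. By induction, the two trajectories coincide up to time $T$.

Finally, $\chi$ and all the functions $F$ are nonnegative. Lemma \ref{le:quiet} gives $f(x(t))\ge6\eps\cdot N/2=3\eps N$ for $t\le T$. By \eqref{eq:Ffacts} and $\chi(0)=0$, we have $f^*\le f(s)\le\eps N$. Hence $f(x(t))-f^*\ge2\eps N=\eps LN$.
\end{proof}

\begin{remark}
Theorem \ref{th:lower} applies with $\tau=1$ and arbitrarily large $K$, that is, with delays of one step and an arbitrarily small drift. It assumes no continuity, time invariance or linear span property of the maps $A_i$. In particular, it covers methods that try to synchronize by encoding signals in their coordinates. By comparison, the lower bound of \cite{CCT} concerns one algorithm.
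\end{remark}

\begin{remark}
The bound on the published values is used only in \eqref{eq:signs}. If they may lie in $[-R,R]$ for some $R\ge1$, it suffices to take $m=\lceil4R^2\Lambda/\eps^2\rceil$ and to multiply $C$ by $R^2$. So the theorem also covers methods that take derivatives at extrapolated points outside $X$, such as the usual projected form of Nesterov's method.
\end{remark}

\section{Convergence rates of two particular methods}

We now show that Theorem \ref{th:lower} is sharp. The first method simulates a synchronous accelerated scheme by means of growing pauses. The second is the classical method \eqref{eq:GP}. Throughout, $x^*$ denotes a solution of \eqref{eq:prob}.

Consider the variant of Nesterov's method from \cite{AT,Ts08}. With $\vartheta_j=2/(j+2)$ and $p_0=w_0=0$, it reads
\begin{equation}\label{eq:acc}
\begin{cases}
u_j=(1-\vartheta_j)p_j+\vartheta_jw_j,\\
w_{j+1}=\operatorname{proj}_X\big(w_j-\nabla f(u_j)/(\vartheta_jL)\big),\\
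p_{j+1}=(1-\vartheta_j)p_j+\vartheta_jw_{j+1}.
\end{cases}
\end{equation}
All the points lie in $X$, and the recursion acts coordinatewise once $\nabla f(u_j)$ is known. We recall its rate. Let $l_j$ be the linearization of $f$ at $u_j$. Smoothness and convexity give
\[
f(p_{j+1})\le(1-\vartheta_j)f(p_j)+\vartheta_j\Big(l_j(w_{j+1})+\frac{L\vartheta_j}2\|w_{j+1}-w_j\|^2\Big).
\]
The point $w_{j+1}$ minimizes the strongly convex function $l_j+\frac{L\vartheta_j}2\|\cdot-w_j\|^2$ on $X$. Comparing with $x^*$, we get
\[
f(p_{j+1})-f^*\le(1-\vartheta_j)(f(p_j)-f^*)+\frac{L\vartheta_j^2}2\big(\|w_j-x^*\|^2-\|w_{j+1}-x^*\|^2\big).
\]
Since $\vartheta_0=1$ and $(1-\vartheta_j)/\vartheta_j^2\le1/\vartheta_{j-1}^2$ for $j\ge1$, division by $\vartheta_j^2$ and summation yield
\begin{equation}\label{eq:accrate}
f(p_j)-f^*\le\frac{2LN}{(j+1)^2},\qquad j\ge1.
\end{equation}

\begin{theorem}\label{th:pause}
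Let $\nu$ be given by \eqref{eq:nu}, and suppose that $\nu\ge12$. Then $\err(N,T)\le288/\nu^2$ for every $N$.
\end{theorem}

\begin{proof}
By (S1), $t\ge k_i(t)\ge t-\lceil t/K\rceil\ge(t-1)(1-1/K)$. Put $\bar t(k)=\lfloor1+(1+2/K)k\rfloor$. Then $t\le\bar t(k_i(t))$. As $\bar t$ is strictly increasing, $t\ge\bar t(a)$ implies $k_i(t)\ge a$. Define
\[
a_0=0,\qquad b_j=\bar t(a_j)+\tau,\qquad a_{j+1}=\bar t(b_j)+1,
\]
and let $j_*=\lfloor\nu/6\rfloor-1\ge1$. For $j<j_*$, each processor publishes its coordinate of $u_j$ while its counter lies in $[a_j,a_{j+1})$. It performs the update \eqref{eq:acc} with the number received at counter value $b_j$, and ignores the other numbers. From counter value $a_{j_*}$ on, it publishes its coordinate of $p_{j_*}$.

The number used in round $j$ is received at a step $t\in[b_j,\bar t(b_j)]$. At all times in $[t-\tau,t]$, every counter lies in $[a_j,a_{j+1})$. So this number is $\partial_if(u_j)$, and \eqref{eq:acc} is simulated exactly.

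We have $a_{j+1}\le(1+2/K)^2a_j+6\tau$, and hence $a_{j+1}+\frac32K\tau\le e^{4/K}(a_j+\frac32K\tau)$. Therefore
\[
a_j\le\tfrac32K\tau(e^{4j/K}-1)\le K\tau(e^{6j/K}-1).
\]
This gives $\bar t(a_{j_*})\le a_{j_*+1}\le T$, so $x(T)=p_{j_*}$. Since $j_*+1\ge\nu/12$, the result follows from \eqref{eq:accrate}.
\end{proof}

We turn to the method \eqref{eq:GP}, with $x(0)=0$ and
\begin{equation}\label{eq:step}
\eta=\frac1{3M},\qquad M=L\tau\sqrt N.
\end{equation}
The descent estimate below is the one used in \cite{BT,Zhou}, written in terms of an energy function. Put $\Delta_t=x(t+1)-x(t)$, with $\Delta_t=0$ for $t<0$, and
\[
S_t=\frac1\tau\sum_{j=1}^\tau\|\Delta_{t-j}\|^2,\qquad G_t=\frac M\tau\sum_{j=1}^\tau(\tau+1-j)\|\Delta_{t-j}\|^2,\qquad \mathcal E_t=f(x(t))-f^*+G_t.
\]
Let $\zeta_i(t)=\partial_if(x^i(t))-\partial_if(x(t))$ if $i$ is active at step $t$, and $\zeta_i(t)=0$ otherwise. By (S2), $\|x^i(t)-x(t)\|^2\le\tau^2S_t$, so $\|\zeta(t)\|\le M\sqrt{S_t}$. The projection inequality and smoothness give
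\[
f(x(t+1))-f(x(t))\le-3M\|\Delta_t\|^2+\|\zeta(t)\|\|\Delta_t\|+\frac L2\|\Delta_t\|^2\le-2M\|\Delta_t\|^2+\frac M2S_t.
\]
Since $G_{t+1}-G_t=M\|\Delta_t\|^2-MS_t$, we obtain
\begin{equation}\label{eq:desc}
\mathcal E_{t+1}\le\mathcal E_t-\frac M2R_t,\qquad R_t:=\|\Delta_t\|^2+S_t.
\end{equation}

By (S1), processor $i$ is active at step $t$ or $t+1$. Let $t_i$ be the later such step, and put
\[
v_i=\partial_if(x(t+2))-\partial_if(x^i(t_i))-3M\Delta_{t_i,i}.
\]
The optimality condition of the projection shows that $v-\nabla f(x(t+2))$ is normal to $X$ at $x(t+2)$. Separating the coordinates with $t_i=t$ from those with $t_i=t+1$, we find
\[
\|v\|\le\sum_{t'=t}^{t+1}\big(5M\|\Delta_{t'}\|+M\sqrt{S_{t'}}\big).
\]
Also, $G_{t+2}\le M\tau R_{t+1}$. With $\delta_t=\mathcal E_t-\mathcal E_{t+2}$, inequality \eqref{eq:desc} now yields
\begin{equation}\label{eq:sub}
\|v\|^2\le52M^2(R_t+R_{t+1})\le104M\delta_t,\qquad G_{t+2}\le2\tau\delta_t.
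\end{equation}
By convexity, $f(x(t+2))-f^*\le2\sqrt N\|v\|$. Since $R_0+R_1\le12N$ and $G_2\le8MN$, it follows in particular that
\begin{equation}\label{eq:init}
\mathcal E_2\le58MN.
\end{equation}

\begin{theorem}\label{th:GP}
Let $0<\eps\le1$. For every $f\in\mathcal F_L$ and every schedule, the method \eqref{eq:GP} with step size \eqref{eq:step} satisfies $f(x(t))-f^*\le\eps LN$ for all $t\ge C\tau(\sqrt N/\eps+\ln\tau)$.
\end{theorem}

\begin{proof}
Let $\alpha_k=\mathcal E_{2k}/(MN)$. By \eqref{eq:sub},
\[
\alpha_{k+1}\le21\sqrt{\alpha_k-\alpha_{k+1}}+2\tau(\alpha_k-\alpha_{k+1}).
\]
Hence $\alpha_k-\alpha_{k+1}\ge\min\{\alpha_{k+1}^2/42^2,\ \alpha_{k+1}/(4\tau)\}$. For any $a>0$, the sequence thus needs at most $1+42^2/a+4\tau$ indices to pass from a value at most $2a$ to a value at most $a$. Start from \eqref{eq:init} and halve $a$ until $a\le\eps/(\tau\sqrt N)$. The total number of indices is
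\[
\mathcal O\big(\tau\sqrt N/\eps+\tau\ln(2\tau\sqrt N/\eps)\big),
\]
which is of the stated order. Since $\mathcal E_t$ is nonincreasing and bounds $f(x(t))-f^*$, the proof is complete.
\end{proof}

We now combine these theorems with Theorem \ref{th:lower} in two cases.

\medskip
\textbf{Case of unrestricted $N$.} Here the optimal rate is determined up to an absolute constant, uniformly in $K$ and $\tau$.

\begin{corollary}\label{cor:free}
Suppose that $\nu\ge12$ and $N\ge C\nu^9T^2\ln^4T$. Then
\[
\frac c{K^2\ln^2(1+T/(K\tau))}\le\err(N,T)\le\frac{288}{K^2\ln^2(1+T/(K\tau))}.
\]
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{th:pause}. For the lower bound, apply Theorem \ref{th:lower} with $\eps=c/n^2$, noting that $n\le6\nu$. The second condition in \eqref{eq:cond} holds once $N/\Lambda^4$ exceeds a constant multiple of $\nu^9T^2$. Since $12\le\nu\le T$, this follows from the hypothesis when $C$ is large.
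\end{proof}

\begin{remark}
For $T\le K\tau$ the rate in Corollary \ref{cor:free} is of order $\tau^2/T^2$, which is the accelerated rate slowed down by the delay. After time $K\tau$ the accumulated drift exceeds the delay, and the rate becomes logarithmic. Hence no method has a rate $\mathcal O(T^{-a})$ with $a>0$ and a constant independent of $N$. For fixed $K$ and $\tau$, a guarantee of accuracy $\eps$ for all $N$ takes $\exp(\Theta(1/\sqrt\eps))$ steps.
\end{remark}

\textbf{Case of fixed $N$.} Here the classical method is optimal up to logarithmic factors.

\begin{corollary}\label{cor:fixed}
Let $N\ge3$ and $\tau^{1/3}N^{-1/6}\le\eps\le c/(K\ln N)^2$. Then:
\begin{itemize}
\item[(a)] For every method and every integer $T$ with
\[
1\le T\le\frac c{K^5\ln^9N}\cdot\frac{\tau\sqrt N}\eps,
\]
there are $f\in\mathcal F_L$ and a schedule with $f(x(t))-f^*\ge2\eps LN$ for all $t\le T$.
\item[(b)] The method \eqref{eq:GP} with step size \eqref{eq:step} satisfies $f(x(t))-f^*\le\eps LN$ for all $t\ge C\tau\sqrt N/\eps$, for every $f\in\mathcal F_L$ and every schedule.
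\end{itemize}
\end{corollary}

\begin{proof}
(a): The lower bound on $\eps$ means that $\tau\sqrt N/\eps\le\eps^2N$. Thus $T\le N$, so that $n=\mathcal O(K\ln N)$ and $\Lambda=\mathcal O(\ln N)$. Both $T/\eps^2$ and $\eps^2T^2/\tau^2$ are at most $cN/(K^5\ln^9N)$. For small $c$, \eqref{eq:cond} therefore holds with $2\eps$ in place of $\eps$.

(b): The hypothesis implies $\tau\le\sqrt N$, so the term $\ln\tau$ in Theorem \ref{th:GP} can be absorbed.
\end{proof}

\begin{remark}
Corollary \ref{cor:fixed} shows that the factor $\tau\sqrt N$ in the step size of \cite{Zhou} reflects the complexity of the problem, and that momentum cannot replace $1/\eps$ by $1/\sqrt\eps$. There is no conflict with \cite{FHL,HFY}, which use random block selection and shared vectors, or with \cite{HS,Pond}, which assume diagonal dominance.
\end{remark}

\section{The strongly convex case}

Let $\mathcal F_{L,\mu}$ consist of the $\mu$-strongly convex functions in $\mathcal F_L$, and put $\kappa=L/\mu$. A synchronous accelerated method gains a constant factor in $\mathcal O(\sqrt\kappa)$ steps. Under partial asynchronism, the dependence on $\kappa$ becomes linear.

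\begin{theorem}\label{th:strong}
The following statements hold.
\begin{itemize}
\item[(a)] Let $N\ge3$ and $C(K\ln N)^2\le\kappa\le\tau^{-1/3}N^{1/6}$. For every method and every integer $T$ with $1\le T\le c\kappa\tau\sqrt N/(K^5\ln^9N)$, there are $f\in\mathcal F_{L,\mu}$ and a schedule such that
\[
f(x(t))-f^*\ge\mu N/2,\qquad 0\le t\le T.
\]
\item[(b)] For every $f\in\mathcal F_{L,\mu}$ and every schedule, the method \eqref{eq:GP} with step size \eqref{eq:step} satisfies
\[
f(x(t))-f^*\le58L\tau N^{3/2}\Big(1+\frac1{54\kappa\tau\sqrt N}\Big)^{1-\lfloor t/2\rfloor},\qquad t\ge2.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(a): Given a method, form a second one in which processor $i$ adds $\mu x_i(t)$ to each received number before passing it to $A_i$. Since $d_{ii}(t)=0$, the second method applied to $f_0$ has the same trajectory as the first applied to $f=f_0+\frac\mu2\|\cdot\|^2$. Apply Corollary \ref{cor:fixed}(a) to the second method, with $\eps=1/\kappa$ and with the Lipschitz constant $L-\mu\ge L/2$. We obtain $f_0\in\mathcal F_{L-\mu}$ and a schedule with $f_0(x(t))-f_0^*\ge\mu N$ for $t\le T$. Then $f\in\mathcal F_{L,\mu}$, $f\ge f_0$ and $f^*\le f_0^*+\mu N/2$, which proves the claim.

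(b): Strong convexity gives $f(x(t+2))-f^*\le\|v\|^2/(2\mu)$. By \eqref{eq:sub} and $\tau\le M/\mu$,
\[
\mathcal E_{t+2}\le54\frac M\mu(\mathcal E_t-\mathcal E_{t+2}).
\]
Iterate this inequality from \eqref{eq:init}, and use the monotonicity of $\mathcal E_t$.
\end{proof}

\begin{remark}
In the range of (a), part (b) brings the error below $\mu N/2$ in $\mathcal O(\kappa\tau\sqrt N\ln N)$ steps. For fixed $K$, the two bounds therefore agree up to a power of $\ln N$.
\end{remark}

\section{Conclusion}
We have proved a lower bound for all deterministic methods that update coordinates from partial derivatives under partial asynchronism. It shows that the classical asynchronous gradient projection method is optimal up to logarithmic factors in high dimension, for both convex and strongly convex objectives. It also determines the optimal dimension-free rate, which is $1/\ln^2T$ for fixed drift and delay. The proof does not cover randomized methods whose random bits are hidden from the choice of $f$. Nor does it give a matching bound for accuracies below $\tau^{1/3}N^{-1/6}$. These two cases remain open.

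\appendix
\section{Some auxiliary results}

\begin{lemma}\label{le:A1}
Let $a_0,\dots,a_T\in[-1,1]^m$, and suppose that $2(T+1)e^{-\eps^2m/2}<1$. Then there is $s\in\{-1,1\}^m$ with $|\langle s,a_k\rangle|\le\eps m$ for all $k$.
\end{lemma}

\begin{proof}
For uniformly random $s$, Hoeffding's inequality gives $\mathbb P(|\langle s,a_k\rangle|>\eps m)\le2e^{-\eps^2m/2}$. Take a union bound over $k$.
\end{proof}

\begin{lemma}\label{le:A2}
Let $\Pi$ be an orthogonal projector whose diagonal entries are at least $1/2$. For every vector $u$, one can replace some coordinates of $u$ by zero so that the resulting vector $w$ satisfies $\|\Pi w\|^2\ge\|u\|^2/8$.
\end{lemma}

\begin{proof}
Keep each coordinate independently with probability $1/2$. Then
\[
\mathbb E\|\Pi w\|^2=\tfrac14\|\Pi u\|^2+\tfrac14\sum_i\Pi_{ii}u_i^2\ge\tfrac18\|u\|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:A3}
For $a,g\in\R^N$ there is a function $\chi\ge0$ with $\frac12$-Lipschitz gradient such that $\nabla\chi(a)=g$ and $\chi(u)=0$ whenever $\|u-a\|\ge6\|g\|$.
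\end{lemma}

\begin{proof}
Put $\rho=\|u-a-2g\|$ and
\[
\chi(u)=\tfrac14(4\|g\|-\rho)_+^2-\tfrac12(2\|g\|-\rho)_+^2.
\]
For $\rho\le2\|g\|$ we have $\chi=2\|g\|^2-\rho^2/4$, so the Hessian is $-\frac12\mathrm{Id}$ and $\nabla\chi(a)=g$. For $2\|g\|<\rho<4\|g\|$ the eigenvalues of the Hessian are $\frac12$ and $-(4\|g\|-\rho)/(2\rho)\in[-\frac12,0]$. For $\rho\ge4\|g\|$ the function vanishes. Since $\chi$ is continuously differentiable, the claims follow.
\end{proof}

\end{document}
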